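\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\title{Infinite Towers of $J^{PC}$-Exotic Solutions of the Bethe-Salpeter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $J^{PC}$-exotic spectrum of the quark-antiquark ladder Bethe-Salpeter equation is studied analytically for local kernels, with all Dirac covariants retained. For one-gluon exchange with coupling $\alpha<\pi/2$ in a covariant gauge $0\le\xi\le1$, we prove that each exotic channel contains a bound state if and only if $\alpha>\pi/(6-2\xi)$. Above this coupling there are infinitely many, and we obtain the exact asymptotic excess of ghosts over positive-norm solutions. For the confined quark propagators with which Burden and Pichowsky found two $1^{-+}$ states, we prove that nonnegative local Feynman-like kernels give infinitely many $1^{-+}$ ghosts.
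\end{abstract}
\maketitle

\section{Introduction}

For two decades, data on $\eta\pi$ and $\eta'\pi$ production were described by two resonances with the exotic quantum numbers $J^{PC}=1^{-+}$. A coupled-channel analysis has since shown that one pole, the $\pi_1(1600)$, is sufficient \cite{Rodas}. This state is usually interpreted as a hybrid meson \cite{Dudek}.

The quantum numbers $0^{--}$ and $0^{+-},1^{-+},2^{+-},\ldots$ are absent from the quark model. The Bethe-Salpeter (BS) equation allows them, because its amplitudes can be odd in the relative time. Burden and Pichowsky \cite{BP} used this freedom in the separable model of Ref.~\cite{BQRTT}. They found $1^{-+}$ solutions at 1439 and 1498~MeV and reported a negative normalization. Their kernel has rank two in this channel, and they left open what the spectrum of a non-separable kernel would be. Later rainbow-ladder calculations with local kernels found low-lying exotic solutions numerically \cite{Qin,Hilger}. The shortcomings of such spectra have motivated a three-body treatment of hybrids \cite{Xu}.

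Analytic knowledge of relative-time excitations comes mainly from simpler equations. In the scalar Wick-Cutkosky model they occur for $\alpha>\pi/4$ \cite{WC}, and the odd ones have negative norm \cite{Nakanishi}. Recent work on that model is reviewed in Ref.~\cite{CKKS}. They also occur in the static ladder model, in which both fermions are held at fixed positions \cite{OTU,JS}. There the BS equation is an ordinary differential equation, and Jallouli and Sazdjian \cite{JS} observed that its critical coupling depends on the gauge. In our notation their value is $\pi/(6-2\xi)$. For moving fermions one has coupled partial differential equations with an indefinite metric. These have been studied numerically or for special couplings \cite{Suttorp,AA}, but we know of no determination of when exotic solutions exist or how many there are.

Here we treat the full spinor equation. For one-gluon exchange we prove that the static value is the exact critical coupling at finite quark mass, in every exotic channel. In particular, recoil, spin and negative-energy components produce no solution below it, however deeply bound. Above it we derive the asymptotic law for an infinite tower of solutions. We also show that the quark propagators of Ref.~\cite{BP} support infinitely many $1^{-+}$ solutions when the separable kernel is replaced by a local one.

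\section{Bethe-Salpeter Equation for Exotic Mesons}

For a quark and an antiquark of equal mass, the Euclidean ladder equation is
\begin{equation}
\Gamma(x)=-D_{\mu\nu}(x)\gamma_\mu\chi(x)\gamma_\nu,\qquad
\chi(q)=S(q_+)\Gamma(q)S(q_-).
\label{bse}
\end{equation}
The relative coordinate is $x=({\bf r},t)$, the relative momentum is $q=({\bf p},q_4)$, and $q_\pm=({\bf p},q_4\pm i\eta)$ with $\eta=M/2$. The Dirac matrices are hermitian, $S(q)=-i\gamma\cdot q\,\sigma_V(q^2)+\sigma_S(q^2)$, and $D_{\mu\nu}$ includes the coupling and color factor. A bound state is a nonzero solution with $M>0$ for which $\chi$ and $\partial\chi/\partial x_\mu$ are square integrable. A channel is the space of amplitudes with given $J$, $J_z$, $P$ and $C$.

We write $N(M)$ for the number of ghosts minus the number of positive-norm bound states below $M$ in a channel. The precise definition, which also covers solutions of zero norm, accompanies Eq.~(\ref{count}).

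The first model is one-gluon exchange between quarks of constant mass $m$:
\begin{equation}
S(q)=\frac1{i\gamma\cdot q+m},\qquad
D_{\mu\nu}(x)=\frac{g}{x^2}\left[\frac{1+\xi}2\,\delta_{\mu\nu}+(1-\xi)\frac{x_\mu x_\nu}{x^2}\right],\qquad g=\frac\alpha\pi .
\label{oge}
\end{equation}
This kernel is the Fourier transform of $4\pi\alpha[\delta_{\mu\nu}-(1-\xi)q_\mu q_\nu/q^2]/q^2$. In QCD $\alpha=\frac43\alpha_s$. Landau gauge is $\xi=0$ and Feynman gauge is $\xi=1$.

\medskip\noindent
{\bf Theorem 1.} {\em In the model (\ref{oge}), let $0\le\xi\le1$ and $0<\alpha<\pi/2$, and fix any exotic channel. Put
\begin{equation}
\alpha_c=\frac{\pi}{2(3-\xi)} .
\end{equation}
(a) If $\alpha\le\alpha_c$, there is no bound state with $M<2m$.

\noindent
(b) If $\alpha>\alpha_c$, there are infinitely many, and their masses accumulate only at $2m$. One has $N(M)\ge0$ and
\begin{equation}
\lim_{M\to2m}\sqrt{1-\frac{M^2}{4m^2}}\;N(M)=\nu\sum_{\kappa=1,3,5,\ldots}\beta_\kappa ,
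\label{weyl}
\end{equation}
where $\nu=1$ for $J=0$ and $\nu=2$ for $J\ge1$. The numbers $-\beta_\kappa^2$, with $\beta_\kappa>0$, are the negative eigenvalues of
\begin{equation}
-\frac{d^2}{dt^2}-\frac{\alpha}{2\pi}\,\frac{1+\xi+(3-\xi)t^2}{(1+t^2)^2}
\label{static}
\end{equation}
on odd functions. The sum in Eq.~(\ref{weyl}) is finite and positive.}
\medskip

The second model has confined quarks. We assume that $\sigma_V$ and $\sigma_S$ are entire and real on the real axis, and that $S(q_\pm)=O(1/|q|)$ at large real $q$, locally uniformly in complex $M$. We also assume that
\begin{equation}
|\sigma_V(q_+^2)|\to\infty\quad\mbox{as }M\to\infty,\quad\mbox{uniformly for $q$ in some ball}.
\label{grow}
\end{equation}
The propagators of Refs.~\cite{BP,BQRTT} have these properties. Their vector part is proportional to $(2y-e^{-\epsilon_V^2y^2}+e^{-2y})/y^2$, where $y$ is an increasing linear function of the squared momentum, and the last exponential gives Eq.~(\ref{grow}).

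\medskip\noindent
{\bf Theorem 2.} {\em For such propagators let $D_{\mu\nu}(x)=\delta_{\mu\nu}D(|x|)$. Suppose that $D\ge0$ is continuous for $x\ne0$, is not identically zero, vanishes at infinity, and is $o(1/x^2)$ at the origin. Fix one of the channels $1^{-+},2^{+-},3^{-+},\ldots$, and exclude the degenerate case in which every $M$ is a bound-state mass. Then the masses are discrete and $N(M)\to\infty$ as $M\to\infty$.}
\medskip

A Gaussian interaction of any strength and range satisfies the conditions on $D$. We first set up the symmetries and the counting, and then prove Theorem 2, which is the simpler of the two.

\medskip\noindent
{\em Relative-time parity.} Put $\psi=\chi\gamma_4$ and $\langle\psi,\phi\rangle=\frac14\int d^4x\,{\rm tr}\,\psi^\dagger\phi$. Fourier transforms of amplitudes are taken to be unitary. The names scalar, vector, tensor, axial and pseudoscalar always refer to the Dirac components of $\chi$. Equation (\ref{bse}) becomes $\psi=GK\psi$, where
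\begin{equation}
G\phi=-S(q_+)\gamma_4\,\phi\,S(q_-)\gamma_4,\qquad
K\psi=D_{\mu\nu}\gamma_4\gamma_\mu\,\psi\,\gamma_4\gamma_\nu .
\end{equation}
Let $R$ reverse $t$, and hence $q_4$. Hermitian conjugation of $S(q_\pm)\gamma_4$ reverses $q_4$. The matrices $\gamma_4\gamma_j$ are antihermitian, and $D_{4j}$ is odd in $t$. Therefore $G^\dagger=RGR$ and $K^\dagger=RKR$, and we may write
\begin{equation}
\psi={\cal G}U\psi,\qquad {\cal G}=-GR,\qquad U=-RK,
\end{equation}
with ${\cal G}$ and $U$ hermitian.

Let $c$ be the linear map on Dirac matrices that reverses products and sends $\gamma_\mu$ to $-\gamma_\mu$. Charge conjugation acts as $\chi(q)\to c(\chi(-q))$, and parity acts as $\chi(q)\to\gamma_4\chi(-{\bf p},q_4)\gamma_4$. Their product is $\Theta R$, where $\Theta\chi=\gamma_4c(\chi)\gamma_4$, or equivalently $\Theta\psi=-c(\psi)$. Within a channel, therefore,
\begin{equation}
R=CP\,\Theta,\qquad U\chi=-CP\;c(D_{\mu\nu}\gamma_\mu\chi\gamma_\nu).
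\label{CP}
\end{equation}
The natural-parity exotic channels have $CP=-1$ and no pseudoscalar component. The $0^{--}$ channel has $CP=+1$ and no scalar or vector component.

The map $\chi\to\gamma_\mu\chi\gamma_\mu$ multiplies the five Dirac components by $4,-2,0,2,-4$. The map $\chi\to\gamma\cdot\hat x\,\chi\,\gamma\cdot\hat x$ is a hermitian involution on each component, equal to $+1$ on the scalar and $-1$ on the pseudoscalar. For the kernel (\ref{oge}) this gives $U=g\,k(\hat x)/x^2$, where the matrix $k$ has the eigenvalues in the first row of Table~\ref{tab}.

\medskip\noindent
{\em Normalization and counting.} Since $K\psi=-\gamma_4\Gamma$, the canonical normalization integral is, up to a positive factor,
\begin{equation}
{\cal N}=\langle RK\psi,(\partial_\eta G)K\psi\rangle=-\langle U\psi,(\partial_\eta{\cal G})U\psi\rangle .
\label{norm}
\end{equation}
The conjugate amplitude is formed in the same way in every channel, by hermitian conjugation and reflection of Euclidean time. Ordinary nonrelativistic bound states then have ${\cal N}>0$, as Eq.~(\ref{blocks}) below shows.

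In both models we shall reduce the BS equation to ${\cal S}(\eta)a=0$. Here ${\cal S}$ is an analytic family of bounded hermitian operators with strictly positive essential spectrum, and $\langle a,{\cal S}'a\rangle={\cal N}$ on solutions. If ${\cal S}$ is invertible for one $\eta$, the bound-state masses are isolated and have finite multiplicity. Near each of them, the small eigenvalues of ${\cal S}$ and their eigenvectors can be chosen analytic in $\eta$ \cite{Kato}. The slope of an eigenvalue at its zero is the norm of the corresponding solution.

We call a solution a {\em ghost} if its eigenvalue passes from positive to negative. A ghost has ${\cal N}<0$, unless the zero is multiple, in which case the four-point function has a multiple pole. Neither is possible for a state in a positive-metric Hilbert space. We count ghosts as $+1$, crossings in the opposite direction as $-1$, and zeros without a sign change as $0$. The total below $M$ is
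\begin{equation}
N(M)=n_-({\cal S}(M/2))-n_-({\cal S}(0^+)),
\label{count}
\end{equation}
where $n_-$ is the number of negative eigenvalues and $M$ is not itself a bound-state mass.

\medskip\noindent
{\em Proof of Theorem 2.} By Eq.~(\ref{CP}), $U$ multiplies the scalar, vector, tensor and axial components by $4D$, $2D$, $0$ and $2D$. Thus $U\ge0$, and we take
\begin{equation}
{\cal S}=1-U^{1/2}{\cal G}U^{1/2},\qquad a=U^{1/2}\psi .
\end{equation}
The operator $D^{1/2}(1+q^2)^{-1/2}$ is compact. This is standard for bounded $D$ vanishing at infinity, and the contribution of a small ball about the origin has small norm by Hardy's inequality $\|f/|x|\|\le\|\nabla f\|$. Hence ${\cal S}-1$ is compact and analytic. Equation (\ref{norm}) gives $\langle a,{\cal S}'a\rangle={\cal N}$, so Eq.~(\ref{count}) applies.

Consider the trial amplitudes
\begin{equation}
\phi=\gamma_jf_j\,\gamma_4,\qquad
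{\bf f}=\nabla\times\nabla\times\big[{\bf r}\,Y_{JJ_z}(\hat{\bf r})\,h(r,t)\big].
\end{equation}
Here $h$ is smooth, odd in $t$, and compactly supported in the region where $r>0$ and $D>0$. These amplitudes have natural parity, $\Theta=+1$ and $R=-1$, so they lie in the exotic channel. They form an infinite-dimensional space, since ${\bf r}\cdot{\bf f}=J(J+1)Y_{JJ_z}h$.

Put $a=\phi/\sqrt{2D}$. In momentum space ${\bf p}\cdot{\bf f}=0$, so $\gamma_jf_j$ anticommutes with $\gamma\cdot q_\pm$. Also $q_-=q_+^*$ and $q_+\cdot q_-=q^2+\eta^2$. The Dirac trace therefore gives
\begin{equation}
\langle a,{\cal S}a\rangle=\|a\|^2-\int d^4q\,|{\bf f}(q)|^2\left[|\sigma_S(q_+^2)|^2+(q^2+\eta^2)|\sigma_V(q_+^2)|^2\right].
\label{trial}
\end{equation}
A nonzero ${\bf f}(q)$ is analytic and cannot vanish throughout the ball in Eq.~(\ref{grow}). On any fixed finite-dimensional space of trial amplitudes, the form (\ref{trial}) is thus negative definite for all sufficiently large $M$. Hence $n_-({\cal S})\to\infty$, which proves Theorem 2.

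\begin{table}
\caption{First row: eigenvalues of $k$ for $CP=-1$. All signs are reversed for $CP=+1$. Other rows: squared norms of the Dirac components of the unit vectors $\psi=\sqrt2\Lambda_\pm e$, for ${\bf p}$ along the third axis and $v=p/E$.}
\label{tab}
\begin{tabular}{c|c|ccccc}
 & $\Theta$ & scalar & vector & tensor & axial & pseudoscalar\\ \hline
$k$ & & $3+\xi$ & $2,\ 2\xi$ & $\pm(1-\xi)$ & $2,\ 2\xi$ & $-(3+\xi)$\\ \hline
$e=\gamma_4\gamma_1,\ \gamma_4\gamma_2$ & $+$ & 0 & $1/2$ & $1/(2E^2)$ & $v^2/2$ & 0\\
$e=\gamma_3$ & $+$ & $v^2/2$ & $1/(2E^2)$ & $1/2$ & 0 & 0\\
$e=\gamma_5\gamma_4$ & $-$ & 0 & 0 & $v^2/2$ & $1/(2E^2)$ & $1/2$
\end{tabular}
\end{table}

\medskip\noindent
{\em Reduction of the one-gluon equation.} In the model (\ref{oge}) both ${\cal G}$ and $U$ are in general indefinite. Set $m=1$ and define
\begin{equation}
\delta=\sqrt{1-\eta^2},\qquad H=\gamma_4(i\gamma_jp_j+1),\qquad E=\sqrt{1+p^2},\qquad\Lambda_\pm=\tfrac12(1\pm H/E).
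\end{equation}
Then $G^{-1}\psi=-(H-\eta+iq_4)\psi(H+\eta+iq_4)$, so that
\begin{equation}
G^{-1}=(E\mp\eta)^2+q_4^2\ \ \mbox{on }\Lambda_\pm\psi\Lambda_\mp,\qquad
G^{-1}=\eta^2-(E\pm iq_4)^2\ \ \mbox{on }\Lambda_\pm\psi\Lambda_\pm .
\label{blocks}
\end{equation}
Let $\Pi_\pm\psi=\Lambda_\pm\psi\Lambda_\mp$ and $\Pi_0=1-\Pi_+-\Pi_-$. These projectors commute with rotations, parity and $R$. They also commute with $\Theta$, because $c(H)=-H$.

The range of $\Pi_\pm$ is spanned by $\Lambda_\pm e$, where $e$ runs over the four matrices in Table~\ref{tab}, all of which anticommute with $H$. The entries of the table follow by expanding $\Lambda_\pm e\gamma_4$. The first three matrices form the spin triplet and the last is the singlet. A singlet has parity $(-1)^{J+1}$, and a triplet with $J=0$ has positive parity. So natural-parity channels contain only triplets, and $0^{--}$ contains only singlets. Equation (\ref{CP}) now shows that in every exotic channel
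\begin{equation}
R\,\Pi_\pm=-\Pi_\pm .
\label{odd}
\end{equation}

Define $Y=[(E\mp\eta)^2+q_4^2]^{1/2}$ on $\Pi_\pm$, and $Y=[(E\pm iq_4)^2-\eta^2]^{1/2}$ on the two blocks of $\Pi_0$, with principal square roots. This operator preserves the channel, is analytic for $|\eta|<1$, and obeys $Y^\dagger=RYR$. By Eqs.~(\ref{blocks}) and (\ref{odd}),
\begin{equation}
{\cal G}^{-1}=Y^\dagger\Sigma Y,\qquad\Sigma=\Pi_++\Pi_-+R\,\Pi_0,\qquad\Sigma^2=1.
\end{equation}
On $\Pi_0$ one has $|Y|^4=[(E-\eta)^2+q_4^2][(E+\eta)^2+q_4^2]\ge(q^2+\delta^2)^2$. Consequently
\begin{equation}
|Y|^2\ge q^2+\delta^2\quad\mbox{on }\Pi_-+\Pi_0 .
\label{Ybound}
\end{equation}
The BS equation becomes ${\cal A}Y\psi=0$, where
\begin{equation}
{\cal A}=\Sigma-{\cal T},\qquad{\cal T}=gZ^\dagger kZ,\qquad Z=|x|^{-1}Y^{-1}.
\end{equation}
The operator $Z$ is bounded uniformly in $0\le\eta<1$. On $\Pi_-+\Pi_0$ this is Hardy's inequality. On $\Pi_+$ it follows from Eq.~(\ref{odd}) and the inequality $\|f/t\|\le2\|\partial_tf\|$ for odd functions.

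The scalar and pseudoscalar components of an exotic amplitude have zero mean on every sphere $|x|={\rm const}$, since those means carry $0^{++}$ and $0^{-+}$. For such functions Hardy's inequality improves to $\|f/|x|\|\le\frac12\|\nabla f\|$. Table~\ref{tab} then gives
\begin{equation}
|\langle\psi,U\psi\rangle|\le2g\langle\psi,q^2\psi\rangle,\qquad 2g<1 .
\label{rough}
\end{equation}
Split ${\cal A}$ into blocks according to $\Sigma=\pm1$. Equations (\ref{Ybound}) and (\ref{rough}) imply ${\cal A}_{--}\le-(1-2g)$. We can therefore eliminate this block, as is done for Dirac operators \cite{DES}:
\begin{equation}
{\cal S}={\cal A}_{++}-{\cal A}_{+-}{\cal A}_{--}^{-1}{\cal A}_{-+}\ \ge\ 1-{\cal T}_{++}.
\label{schur}
\end{equation}

At $\eta=0$ we have $|Y|^2=q^2+1$, so $\|{\cal T}(0)\|\le2g$ and ${\cal S}(0)\ge1-2g$. The difference ${\cal T}(\eta)-{\cal T}(0)$ is compact, because $Y^{-1}(\eta)-Y^{-1}(0)=O((1+q^2)^{-1})$. The essential spectrum of ${\cal S}$ is thus bounded below by $1-2g$. On a solution, the derivatives of $Y$ and of the elimination map drop out, leaving
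\[
\langle a,{\cal S}'a\rangle=\langle\psi,(\partial_\eta{\cal G}^{-1})\psi\rangle={\cal N}.
\]
It follows that the masses below $2m$ are isolated and that $N(M)=n_-({\cal S})\ge0$.

\medskip\noindent
{\em Proof of Theorem 1(a).} Put $\epsilon=E-1$, $b=(3-\xi)/2$ and
\begin{equation}
\Phi=(\epsilon^2+q_4^2)\Pi_++(q^2+1)\Pi_-+q^2\Pi_0 .
\end{equation}
We shall show that in every exotic channel
\begin{equation}
\langle\psi,k\,x^{-2}\psi\rangle\le4b\,\langle\psi,\Phi\psi\rangle .
\label{sharp}
\end{equation}
For $0<\eta<1$ one has $\Phi<|Y|^2$ pointwise, and $\alpha\le\alpha_c$ means $4bg\le1$. Equations (\ref{schur}) and (\ref{sharp}) then give $\langle a,{\cal S}a\rangle>0$ for all $a\ne0$, which is the assertion. Both sides of Eq.~(\ref{sharp}) are affine in $\xi$, so it suffices to treat $\xi=0$ and $\xi=1$.

We use the half-space Hardy inequality of Ref.~\cite{FTT} in momentum space. For $f$ odd in $q_4$ it states that
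\begin{equation}
\int d^4q\left(\frac1{q_4^2}+\frac9{q^2}\right)|f|^2\le4\int d^4q\,|\nabla_qf|^2 .
\label{hardy}
\end{equation}
To verify it, note that $f_0=q_4^{1/2}|q|^{-3/2}$ solves $-4\nabla_q^2f_0=(q_4^{-2}+9q^{-2})f_0$ for $q_4>0$, and expand $\int f_0^2|\nabla_q(f/f_0)|^2\ge0$.

Suppose that $\bar k\ge0$ is a constant matrix which preserves the channel, satisfies $\bar k\ge k$ there, and obeys
\begin{equation}
\bar k^{1/2}\Phi^{-1}\bar k^{1/2}\le
\begin{cases}
b\,(q_4^{-2}+9q^{-2})&\mbox{on odd amplitudes},\\
4b\,q^{-2}&\mbox{on even amplitudes}.
\end{cases}
\label{point}
\end{equation}
Take a smooth $\phi$ in the channel with compact support away from $x=0$, and put $f=\phi/|x|$, so that $\|\nabla_qf\|=\|\phi\|$. Apply the Schwarz inequality, then Eq.~(\ref{hardy}) to the odd part of $f$ and the ordinary Hardy inequality to the even part. This gives
\[
|\langle\phi,\bar k^{1/2}|x|^{-1}\psi\rangle|^2
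\le\langle f,\bar k^{1/2}\Phi^{-1}\bar k^{1/2}f\rangle\,\langle\psi,\Phi\psi\rangle
\le4b\,\|\phi\|^2\langle\psi,\Phi\psi\rangle .
\]
The supremum over $\phi$ yields Eq.~(\ref{sharp}). It remains to construct $\bar k$.

For natural parity, let $\bar k$ equal $3+\xi$, $2$, $1-\xi$ and $2$ on the scalar, vector, tensor and axial components. For $0^{--}$ at $\xi=0$, let it equal $1$, $0$ and $3$ on the tensor, axial and pseudoscalar components. The four basis vectors in Table~\ref{tab} involve disjoint sets of Dirac monomials, so in both cases
\[
\Pi_+\bar k\,\Pi_+=\left[b+\tfrac12(1+\xi)v^2\right]\Pi_+,\qquad\|\bar k\|=3+\xi .
\]
Next, $\Phi^{-1}\le q^{-2}+\Delta\,\Pi_+$, where
\[
\Delta=\frac1{\epsilon^2+q_4^2}-\frac1{q^2}=\frac{2\epsilon}{q^2(\epsilon^2+q_4^2)} .
\]
This function satisfies $\Delta\le q_4^{-2}-q^{-2}$ and $v^2\Delta\le2(E+1)/(E^2q^2)\le4/q^2$. On odd amplitudes the left side of Eq.~(\ref{point}) is therefore at most $b/q_4^2+(5+3\xi-b)/q^2$. On even amplitudes it is at most $(3+\xi)/q^2$, by Eq.~(\ref{odd}). Since $5+3\xi\le10b$ and $3+\xi\le4b$, Eq.~(\ref{point}) holds.

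The remaining case is $0^{--}$ at $\xi=1$, where $b=1$. If $\chi=\chi_1\gamma_5+\chi_2\gamma_4\gamma_5+\cdots$, the quadratic form of $k$ is at most
\[
4|\chi_1|^2-2|\chi_2|^2=2|2\chi_1-\chi_2|^2-4|\chi_1-\chi_2|^2 .
\]
We take $\bar k=|u\rangle\langle u|$ with $u=\sqrt2\,(2\gamma_5-\gamma_4\gamma_5)$. Since $\Theta u=-u$, this matrix vanishes on even amplitudes. The squared norms of $\Pi_\pm u$ and $\Pi_0u$ are $u_\pm=(2\mp1/E)^2$ and $2v^2$, and their sum is 10. With $y=q_4^2$, Eq.~(\ref{point}) reduces to
\[
\frac{2\epsilon u_+}{\epsilon^2+y}\le\frac{p^2}{y}+\frac{u_-}{E^2+y}.
\]
Clearing denominators gives the condition $c_2y^2+c_1y+p^2\epsilon^2E^2\ge0$, with
\begin{align*}
c_2&=p^2+u_--2\epsilon u_+=(E-4)^2+3(1-1/E)^2,\\
c_1&=p^2(\epsilon^2+E^2)+\epsilon^2u_--2\epsilon E^2u_+\ \ge\ \epsilon^2(1-2\epsilon+2\epsilon^2).
\end{align*}
The last step uses $u_-\ge4$. Both coefficients are nonnegative, which completes the proof of part (a).

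\medskip\noindent
{\em Proof of Theorem 1(b).} Let $n(s;X)$ be the number of singular values of $X$ above $s$, and let $\|X\|_2$ be the Hilbert-Schmidt norm. We use the standard inequalities \cite{Simon}
\begin{equation}
n(s+s';X+X')\le n(s;X)+n(s';X'),\qquad n(s;X)\le\|X\|_2^2/s^2 .
\label{fan}
\end{equation}
Call a uniformly bounded family $X$ {\em negligible} if $\delta\,n(s;X)\to0$ as $\delta\to0$ for every $s>0$. Sums of negligible families are negligible, and so are their products with uniformly bounded families. We first reduce ${\cal S}$ to a scalar operator up to negligible terms, and then count the eigenvalues of that operator. Below, $C$ denotes constants independent of $\delta$.

Let $Q_1$ be $\Pi_+$ restricted to $q^2\le\delta$, let $Q_3$ project on $|q|>q_0$, and put $Q_2=1-Q_1-Q_3$. Since $|Y|\ge|q|-1$, Eq.~(\ref{rough}) allows us to fix $q_0>2$ so that $\|Q_3{\cal T}Q_3\|\le\theta<1$ for all $\eta$. The momentum-space kernel is bounded by $C/(q-q')^2$, and $E-\eta\ge p^2/3$ on $Q_1$. Hence
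\begin{equation}
\|Q_3{\cal T}Q_1\|_2^2\le C\int_{p^2\le\delta}\frac{d^3p}{E-\eta}\int_{|q'|>q_0}\frac{d^4q'}{|q'|^6}=O(\sqrt\delta).
\label{cross}
\end{equation}

We next show that $ZQ_2$ is negligible. A channel contains finitely many orbital waves $L$. On reduced radial functions, the spatial Fourier transform has kernel $\sqrt{2/\pi}\,\hat\jmath_L(pr)$ up to a phase, where $\hat\jmath_L(y)=yj_L(y)$ and $|\hat\jmath_L(y)|\le C\min(1,y)$. On odd functions the transform in $t$ is a sine transform. For any $\omega(p)>0$ and $\rho>0$,
\begin{equation}
\int dp\,dq_4\int_{|x|<\rho}dr\,dt\,\frac{\sin^2q_4t}{(r^2+t^2)(\omega^2+q_4^2)}
\le C\int dp\,\frac{1+\ln_+(\omega\rho)}{\omega},
\label{HS}
\end{equation}
where all variables are positive and $\ln_+=\max(\ln,0)$. Indeed, the $q_4$ integral is at most $\frac\pi2\min(t,1/\omega)$ and the $r$ integral is at most $\pi/(2t)$.

On $Q_2\Pi_+$ we have $\delta<q^2\le q_0^2$, which gives $|Y|^{-2}\le C/(\omega^2+q_4^2)$ with $\omega=\delta+p^2$. Choose $\rho=C/(s\delta)$, so that the part of $ZQ_2\Pi_+$ with $|x|>\rho$ has norm below $s/2$. By Eq.~(\ref{HS}), the rest has squared Hilbert-Schmidt norm $O(\delta^{-1/2})$. On $Q_2(\Pi_-+\Pi_0)$, Eq.~(\ref{Ybound}) permits the same cut. There the rest has squared Hilbert-Schmidt norm at most
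\[
C\int_{|x|<\rho}dr\,dt\,\frac{\min(1,r^2)}{r^2+t^2}\int_{|q|<q_0}\frac{dp\,dq_4}{q^2+\delta^2}=O(\ln^2\delta).
\]
By Eq.~(\ref{fan}), $ZQ_2$ is negligible. Together with Eq.~(\ref{cross}), this shows that ${\cal A}$ differs negligibly from $\Sigma-Q_1{\cal T}Q_1-Q_3{\cal T}Q_3$. The $--$ blocks of both operators have uniformly bounded inverses, so the two operators obtained by the elimination (\ref{schur}) also differ negligibly.

On $Q_1$ we apply the Foldy-Wouthuysen rotation
\[
\psi=\Omega\psi_0\Omega^\dagger,\qquad\Omega=\frac{E+H\gamma_4}{\sqrt{2E(E+1)}},\qquad\gamma_4\psi_0=\psi_0=-\psi_0\gamma_4 .
\]
It preserves the channel and the oddness in $t$. Since $\Omega=1+O(\sqrt\delta)$, and $|x|^{-1}|q_4|^{-1}$ is bounded on odd functions, replacing $\psi$ by $\psi_0$ changes $ZQ_1$ by $O(\sqrt\delta)$ in norm. Between amplitudes of the form $\psi_0$, the operator $U$ reduces to multiplication by $W(r,t)=D_{44}(x)>0$. There are $\nu$ orbital waves: $L=J\pm1$ for $J\ge1$, $L=1$ for $0^{+-}$, and $L=0$ for $0^{--}$.

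Thus, up to a negligible term, ${\cal S}$ is the direct sum of an operator bounded below by $1-\theta$ and the $\nu$ operators $1-X_L^\dagger X_L$. Here
\[
X_L=W^{1/2}\,[(E-\eta)^2+q_4^2]^{-1/2}\,{\bf 1}_{q^2\le\delta}
\]
acts on odd functions in the wave $L$. For $0<s<1-\theta$, the min-max principle gives
\begin{equation}
\sum_Ln(\sqrt{1+s};X_L)-o(1/\delta)\le N(M)\le\sum_Ln(\sqrt{1-s};X_L)+o(1/\delta).
\label{squeeze}
\end{equation}

Now measure $r$ and $t$ in units of $\delta^{-2}$, $p$ in units of $\delta$, and $q_4$ in units of $\delta^2$. Then $X_L$ has the radial kernel $\sqrt{2/(\pi\delta)}\,\hat\jmath_L(pr/\delta)\,z_\delta(r,p)$, where $z_\delta$ is an operator on odd functions of $t$. As $\delta\to0$, its kernel in $(t,q_4)$ tends pointwise to that of
\begin{equation}
z(r,p)=W(r,t)^{1/2}\,(w^2-\partial_t^2)^{-1/2},\qquad w=\tfrac12(1+p^2),
\end{equation}
and is dominated in modulus by a constant multiple of it. We claim that for every $s>0$
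\begin{equation}
\lim_{\delta\to0}\delta\,n(s;X_L)=\frac1\pi\int_0^\infty\!dr\int_0^\infty\!dp\;n(s;z(r,p)).
\label{szego}
\end{equation}
This is a limit theorem of Szeg\H{o} type, and we prove it by the usual method of almost commuting projectors \cite{Landau}.

Removing the region $|x|>\rho$, now in the rescaled variables, changes $X_L$ and $z$ by at most $C/\rho$ in norm. After this cut, Eq.~(\ref{HS}) gives $\int dr\,dp\,\|z\|_2^2<\infty$, and dominated convergence gives $\int dr\,dp\,\|z_\delta-z\|_2^2\to0$. In particular, the right side of Eq.~(\ref{szego}) is finite. It is also continuous in $s$, because by scaling a given $s$ is a singular value of $z$ only on countably many curves $rw={\rm const}$.

An operator with radial kernel $\sqrt{2/(\pi\delta)}\,\hat\jmath_L(pr/\delta)\,\zeta(r,p)$ has squared Hilbert-Schmidt norm at most $(C/\delta)\int dr\,dp\,\|\zeta\|_2^2$. By Eq.~(\ref{fan}) and density, it therefore suffices to prove Eq.~(\ref{szego}) with both $z_\delta$ and $z$ replaced by a step function $\zeta$. We may take $\zeta$ to have finite rank and to be supported on finitely many rectangles $I\times I'$ that avoid the axes.

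Let $P_I$ project on $r\in I$, and let $\tilde P_{I'}$ project on $p\in I'$. In the variable $y=r/\delta$, the kernel of $\tilde P_{I'}$ is $\frac2\pi\int_{I'}dp\,\hat\jmath_L(py)\hat\jmath_L(py')$. As $y\to\infty$ at fixed $y-y'$, it tends to
\[
\ell(y-y')=\frac1\pi\int_{I'}dp\,\cos p(y-y'),\qquad
\ell(0)=\int_{-\infty}^{\infty}\ell(y)^2\,dy=\frac{|I'|}\pi .
\]
Hence $\delta\,{\rm Tr}\,P_I\tilde P_{I'}\to|I||I'|/\pi$. By Fatou's lemma, the lower limit of $\delta\,{\rm Tr}(P_I\tilde P_{I'})^2$ is at least as large. It follows that
\[
\|[P_I,\tilde P_{I'}]\|_2^2=2\,{\rm Tr}\,P_I\tilde P_{I'}-2\,{\rm Tr}(P_I\tilde P_{I'})^2=o(1/\delta).
\]
The operator associated with $\zeta$ is $X=\sum\zeta_{II'}\otimes P_I\tilde P_{I'}$. In the trace of a power of $X^\dagger X$, the projectors may now be commuted at a cost $o(1/\delta)$. For every $j\ge1$ this gives
\[
\delta\,{\rm Tr}(X^\dagger X)^j\to\frac1\pi\int dr\,dp\;{\rm Tr}(\zeta^\dagger\zeta)^j .
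\]
Since $X$ is uniformly bounded, polynomial approximation gives convergence of the counting function wherever the limit is continuous. This proves Eq.~(\ref{szego}).

By the Birman-Schwinger principle, $n(1;z(r,p))$ is the number of odd eigenstates of $-\partial_t^2-W(r,t)$ below $-w^2$. At $r=1$ this is the operator (\ref{static}), and at general $r$ its eigenvalues are $-\beta_\kappa^2/r^2$. The right side of Eq.~(\ref{szego}) at $s=1$ is therefore
\[
\frac1\pi\sum_\kappa\int_0^\infty dp\,\frac{2\beta_\kappa}{1+p^2}=\sum_\kappa\beta_\kappa ,
\]
and this sum is finite. Letting $s\to0$ in Eq.~(\ref{squeeze}) gives Eq.~(\ref{weyl}).

Finally, the potential in Eq.~(\ref{static}) behaves as $-bg/t^2$ at large $t$, and $\alpha>\alpha_c$ means $bg>1/4$. By Kneser's oscillation criterion there are then infinitely many odd eigenstates. The sum is positive, and Theorem 1 is proved.

\medskip\noindent
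{\em Comparison with earlier calculations.} Let $M_n$ be the mass at which $N(M)$ first reaches or exceeds $n$. There is a ghost at each $M_n$, and Eq.~(\ref{weyl}) gives the Balmer-type formula
\begin{equation}
2m-M_n=\frac{m}{n^2}\Big(\nu\sum_{\kappa\ {\rm odd}}\beta_\kappa\Big)^2\,[1+o(1)].
\end{equation}
The coefficient is the same for $1^{-+}$ and for all higher exotic spins. By contrast, the separable kernel of Ref.~\cite{BP} gives a nonnegative $U$ of rank two in the $1^{-+}$ channel, so that $|N(M)|\le2$. Theorem 2 shows that this bound is a consequence of separability, since it fails for local kernels with the same quark propagators.

The critical coupling is $\pi/4$ in Feynman gauge, as in the Wick-Cutkosky model. In Landau gauge it is $\pi/6$, or $\alpha_s=\pi/8\approx0.39$. This is half the coupling at which the Landau-gauge ladder breaks chiral symmetry \cite{FK}. For $\pi/6<\alpha\le\pi/4$, every exotic channel of the model (\ref{oge}) has infinitely many bound states in Landau gauge and none in Feynman gauge.

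\section{Conclusion}

We have found the exact coupling at which exotic solutions appear in the spinor BS equation with one-gluon exchange, for all exotic quantum numbers and all gauges between Landau and Feynman. Above that coupling the solutions form an infinite tower governed by Eq.~(\ref{weyl}). With confined quarks and a nonnegative local Feynman-like kernel, the two $1^{-+}$ states of the separable model are likewise replaced by infinitely many. In both models ghosts outnumber positive-norm solutions without bound, so these exotic spectra cannot be realized in a positive-metric Hilbert space.

Our count is a signed one, and we have not shown that every individual exotic solution is a ghost. The quark propagators are also held fixed, so the theorems do not cover self-consistently dressed Landau-gauge models such as those of Refs.~\cite{Qin,Hilger}. They place no restriction on exotic mesons in QCD itself. In the static model, multiple exchanges remove the relative-time excitations altogether \cite{JS}. Whether they also remove the towers found here remains open.

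\begin{thebibliography}{99}
\bibitem{Rodas} A.~Rodas {\em et al.}, Phys. Rev. Lett. {\bf 122}, 042002 (2019).
\bibitem{Dudek} J.~J.~Dudek, arXiv:2608.16784.
\bibitem{BP} C.~J.~Burden and M.~A.~Pichowsky, arXiv:hep-ph/0206161.
\bibitem{BQRTT} C.~J.~Burden, L.~Qian, C.~D.~Roberts, P.~C.~Tandy and M.~J.~Thomson, Phys. Rev. C {\bf 55}, 2649 (1997); see Eqs.~(31) and (32) of arXiv:nucl-th/9605027.
\bibitem{Qin} S.-X.~Qin, L.~Chang, Y.-X.~Liu, C.~D.~Roberts and D.~J.~Wilson, Phys. Rev. C {\bf 85}, 035202 (2012).
\bibitem{Hilger} T.~Hilger, M.~G\'omez-Rocha and A.~Krassnigg, arXiv:1503.08697.
\bibitem{Xu} S.-S.~Xu {\em et al.}, arXiv:1805.06430.
\bibitem{WC} G.~C.~Wick, Phys. Rev. {\bf 96}, 1124 (1954); R.~E.~Cutkosky, Phys. Rev. {\bf 96}, 1135 (1954).
\bibitem{Nakanishi} N.~Nakanishi, Phys. Rev. {\bf 138}, B1182 (1965); M.~Ciafaloni and P.~Menotti, Phys. Rev. {\bf 140}, B929 (1965).
\bibitem{CKKS} J.~Carbonell, V.~A.~Karmanov, E.~A.~Kupriyanova and H.~Sazdjian, arXiv:2404.12182.
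\bibitem{OTU} Y.~Ohnuki, Y.~Takao and H.~Umezawa, Prog. Theor. Phys. {\bf 23}, 273 (1960).
\bibitem{JS} H.~Jallouli and H.~Sazdjian, arXiv:hep-th/9512172. Their gauge parameter is our $1-\xi$.
\bibitem{Suttorp} L.~G.~Suttorp, Ann. Phys. (N.Y.) {\bf 113}, 257 (1978).
\bibitem{AA} S.~Ahlig and R.~Alkofer, arXiv:hep-th/9810241.
\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~VII.
\bibitem{DES} J.~Dolbeault, M.~J.~Esteban and E.~S\'er\'e, J. Funct. Anal. {\bf 174}, 208 (2000).
\bibitem{FTT} S.~Filippas, A.~Tertikas and J.~Tidblom, arXiv:0802.0986.
\bibitem{Simon} B.~Simon, {\em Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
\bibitem{Landau} H.~J.~Landau, J. Analyse Math. {\bf 28}, 335 (1975).
\bibitem{FK} R.~Fukuda and T.~Kugo, Nucl. Phys. B {\bf 117}, 250 (1976).
\end{thebibliography}
\end{document}
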